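# A short proof that Submonoid Membership is decidable in the lampshuffler of ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodart and Dong proved that Subgroup and Submonoid Membership are decidable in $\mathrm{FSym}(\mathbb Z)\rtimes\mathbb Z$, by classifying its finitely generated subgroups and reducing to a membership theorem for wreath products. We give a short elementary proof that needs neither step. Its main ingredient is a local test for strong generating sets of bounded width. As a corollary, Subgroup Membership is decidable in every Houghton group.

## 1. Introduction

Let $\mathrm{FSym}(\mathbb Z)$ be the group of finitely supported permutations of $\mathbb Z$, and let $\sigma(x)=x+1$. The *lampshuffler* $\mathcal H=\mathrm{FSym}(\mathbb Z)\rtimes\mathbb Z$ consists of the permutations $f\sigma^k$ with $f\in\mathrm{FSym}(\mathbb Z)$ and $k\in\mathbb Z$. An element is specified by $k$ and a finite table for $f$. The map $\pi(f\sigma^k)=k$ is a homomorphism onto $\mathbb Z$. Permutations act on the left.

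**Theorem A** (Bodart–Dong [2]). *There is an algorithm that, given $g,g_1,\dots,g_r\in\mathcal H$, decides whether $g$ lies in the submonoid generated by $g_1,\dots,g_r$. The same holds for the subgroup they generate.*

**Previous work.** To my knowledge, the proof in [2] is the only earlier one. It first reduces to membership in shift-invariant subgroups of $\mathrm{FSym}(\mathbb Z)$. It then determines the structure of these groups effectively, using:

- a computation of their orbits and block systems;
- Neumann's structure theorem for finitary groups [6];
- the normal subgroups of certain wreath products, and the automorphisms of the infinite alternating group;
- repeated applications of Goursat's lemma.

Finally it invokes the theorem of Lohrey, Steinberg and Zetzsche [5] on membership in $H\wr\mathbb Z$ for finite $H$.

**What is new.** We replace everything after the first reduction, including the results quoted from [5] and [6], by two elementary lemmas.

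- Lemma 1 says that a certain form of strong generation holds on all intervals of $\mathbb Z$ once it holds on short intervals.
- Lemma 2 says that every shift-invariant group has a strong generating set of this form that is finite up to translation.

The algorithm adds generators until the short intervals pass the test. The only outside result we use is Schreier's lemma on generators of a subgroup of finite index.

The proof of Theorem A occupies Sections 2–4. Section 5 deduces a further result, on a problem recorded as open in [2].

**Theorem B.** *Subgroup Membership is decidable in every Houghton group $H_n$.*

As in [2], no complexity bound is claimed.

**Sources of ideas.** Strong generating sets are due to Sims [8]. Combining Dickson's lemma with a finite stopping criterion is the pattern of Buchberger's algorithm, which Dong [4] adapted to shift-stable subgroups of direct sums of finite groups. The first part of the proof of Lemma 1 is the argument of Newman's diamond lemma [7]. The reductions in Section 4 come from [2, §3.1] and Bodart [1]; we prove them in full, in shortened form.

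## 2. A local test for strong generation

An *interval* is a finite interval of integers. Let $S\subseteq\mathrm{FSym}(\mathbb Z)$ be closed under inverses. For an interval $I$, put

$$S_I=\{s\in S:\operatorname{supp}(s)\subseteq I\},\qquad A_I=\langle S_I\rangle\le \mathrm{Sym}(I).$$

An element of $\langle S\rangle$ supported in $I$ need not lie in $A_I$. For example, the transpositions $(0\;3)$ and $(1\;3)$ generate a group containing $(0\;1)$, but neither is supported in $[0,1]$. We want a checkable condition that rules this out.

An *$I$-path* is a sequence of points $x_0,\dots,x_k\in I$, with $k\ge0$, such that $x_i=s_i(x_{i-1})$ for some $s_i\in S_I$. It is *ascending* if $x_0<\dots<x_k$ and *descending* if $x_0>\dots>x_k$.

**Definition.** A nonempty interval $I=[a,b]$ is *good* for $S$ if the following hold.

- **(G1)** From each $x\in I$ there is an ascending $I$-path to the largest point of the orbit $A_Ix$, and a descending $I$-path to the smallest.
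- **(G2)** The stabiliser of $b$ in $A_I$ is $A_{[a,b-1]}$, and the stabiliser of $a$ in $A_I$ is $A_{[a+1,b]}$.

The empty interval counts as good. If all intervals are good, then for every permutation $g$ supported in an interval $I$,

$$g\in\langle S\rangle\iff g\in A_I. \tag{1}$$

Indeed, if $g\in\langle S\rangle$, then $g\in A_J$ for some interval $J\supseteq I$. By (G2) we can remove the points of $J\setminus I$ one endpoint at a time.

Let $w\ge1$ be an integer. We say that $S$ has *width at most $w$* if every $s\in S$ that moves a point $x$ is supported in $[x-w,x+w]$.

**Lemma 1.** *Suppose that $S$ has width at most $w$ and that every interval $[a,b]$ with $b-a<9w^2$ is good. Then every interval is good.*

*Proof.* We use induction on length. Let $I=[a,b]$ with $b-a\ge9w^2$, and assume that all shorter intervals are good. The assumptions are symmetric under $x\mapsto-x$, so it suffices to prove the first halves of (G1) and (G2).

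**Proof of (G1).** We show, by downward induction on $x\in I$, that all maximal ascending $I$-paths starting at $x$ end at the same point $e(x)$. This is clear if there is no ascending step from $x$. Otherwise, suppose two such paths begin with steps $x\to u$ and $x\to v$. Both generators used are supported in $J=I\cap[x-w,x+w]$, which is good. So $u$ and $v$ both have ascending $J$-paths to $y=\max A_Jx$, and $e(u)=e(y)=e(v)$, as required.

The function $e$ is unchanged by ascending steps. Since $S=S^{-1}$, it is also unchanged by descending steps, so it is constant on each $A_I$-orbit. It fixes the largest point of the orbit, and (G1) follows.

**Proof of (G2).** Put

$$P=A_{[a,b-1]},\qquad Q=A_{[a+1,b]},\qquad D=A_{[a+1,b-1]}.$$

By induction, $D$ is both the stabiliser of $a$ in $P$ and the stabiliser of $b$ in $Q$. Cut $I$ into a long left part and a short right part, and put

$$L=A_{[a,\,b-2w-1]}\le P,\qquad R=A_{[b-2w,\,b]}\le Q.$$

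The groups $L$ and $R$ commute, since their supports are disjoint.

*Step 1: $Q=DRD$.* Let $q\in Q$. By (G1) there is an ascending $[a+1,b]$-path from $q(b)$ to $b$. A step from a point $x<b-w$ uses a generator in $D$. A step from a point $x\ge b-w$ uses a generator in $R$. As the path ascends, steps of the first kind come first. So $\rho\delta q$ fixes $b$ for some $\delta\in D$ and $\rho\in R$. Hence $\rho\delta q\in D$, and $q\in DRD$.

*Step 2: $P=LDL$.* We first show that the orbit $La$ contains more than half of the orbit $Pa$. By (G1), every $x\in Pa$ has a descending $[a,b-1]$-path to $a$. If $x<b-3w$, this path uses only generators in $L$, so $x\in La$. Therefore

$$Pa\setminus La\subseteq[b-3w,\,b-1],$$

and this difference has at most $3w$ points. If it is empty, then $La=Pa$. Otherwise, a descending path from one of its points to $a$ covers a distance of at least $9w^2-3w\ge6w^2$, in steps of length at most $w$. Then $|Pa|>6w$. In both cases $|La|>|Pa|/2$.

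Now let $p\in P$. The subsets $pLa$ and $La$ of $Pa$ must meet, so $p\lambda(a)=\lambda'(a)$ for some $\lambda,\lambda'\in L$. Hence $\lambda'^{-1}p\lambda\in D$, and $p\in LDL$.

*Step 3: $A_I=PRP$.* By Steps 1 and 2, and because $L$ and $R$ commute,

$$RPR=RLDLR=L(RDR)L\subseteq LQL=LDRDL\subseteq PRP.$$

So $PRP$ is closed under multiplication. It contains $S_I$, because a generator that fixes $b$ lies in $P$ and one that moves $b$ lies in $R$. Thus $A_I=PRP$.

Finally, suppose that $p\rho p'\in PRP$ fixes $b$. Since $p$ and $p'$ fix $b$, so does $\rho$. As $\rho\in Q$, this gives $\rho\in D$, and hence $p\rho p'\in P$. So the stabiliser of $b$ in $A_I$ is $P$. ∎

## 3. Membership in periodic groups

Fix $d\ge1$. The *translates* of $g\in\mathrm{FSym}(\mathbb Z)$ are the conjugates $\sigma^{kd}g\sigma^{-kd}$ for $k\in\mathbb Z$. A subgroup of $\mathrm{FSym}(\mathbb Z)$ is *periodic* if it is closed under taking translates. For $T\subseteq\mathrm{FSym}(\mathbb Z)$, let $\widehat T$ be the set of all translates of elements of $T\cup T^{-1}$.

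**Lemma 2.** *Every periodic group $G$ has a finite subset $T_0$ with the following property. Whenever $T_0\subseteq T\subseteq G$, the set $S=\widehat T$ generates $G$, and all intervals are good for $S$.*

*Proof.* Let $G_I$ be the group of elements of $G$ supported in $I$. For $x\in[1,d]$, consider the intervals $J$ such that some element of $G_J$ moves $x$ to the right. They all contain $x$, and only finitely many of them are minimal under inclusion. (This is Dickson's lemma for $\mathbb N^2$. If $[x-i,x+j]$ is minimal, every other minimal $[x-i',x+j']$ has $i'<i$ or $j'<j$, and a minimal interval is determined by either endpoint.)

For each $x\in[1,d]$ and each minimal $J$, put into $T_0$ one element of $G_J$ that moves $x$ to the right. Do the same with "left" in place of "right". By periodicity, for every $x\in\mathbb Z$ and every interval $I$:

> if some element of $G_I$ moves $x$ to the right (or left), then so does some element of $S_I$.

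Hence a maximal ascending $I$-path from $x\in I$ ends at the largest point of $G_Ix$. That point lies in $A_Ix\subseteq G_Ix$, so it is also the largest point of $A_Ix$. The same argument applies to descending paths, which proves (G1).

Next, $G_I=A_I$ by induction on $|I|$, the empty case being trivial. Let $I=[a,b]$ and $g\in G_I$. A maximal ascending $I$-path from $g(b)$ ends at $b$, so $hg$ fixes $b$ for some $h\in A_I$. Then $hg\in G_{[a,b-1]}=A_{[a,b-1]}$, so $g\in A_I$.

The equalities $G_I=A_I$ give both (G2) and $G=\langle S\rangle$. ∎

**Proposition 3.** *Given $d\ge1$, a finite set $T\subseteq\mathrm{FSym}(\mathbb Z)$ and $g\in\mathrm{FSym}(\mathbb Z)$, one can decide whether $g\in\langle\widehat T\rangle$.*

*Proof.* Enumerate the elements of $G=\langle\widehat T\rangle$ and add them to $T$ one at a time. This does not change $G$. After each addition, compute a bound $w$ on the width of $S=\widehat T$. Then test whether all intervals $[a,b]$ with $1\le a\le d$ and $0\le b-a<9w^2$ are good. This is a computation in finitely many finite symmetric groups.

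By Lemma 2 the test eventually succeeds. When it first does, periodicity and Lemma 1 show that all intervals are good. Choose an interval $I$ containing the support of $g$. By (1), it remains to check whether $g$ lies in the finite group $A_I$. ∎

## 4. Proof of Theorem A

### Choosing a shift

Let $t\in\mathcal H$ with $d=\pi(t)>0$, and choose $m\ge0$ such that $t(x)=x+d$ whenever $|x|>m$. Let $F(t)$ be the union of the finite cycles of $t$, fixed points included.

A point $x>m$ tends to $+\infty$ under $t$, and a point $x<-m$ tends to $-\infty$ under $t^{-1}$. So $F(t)\subseteq[-m,m]$. We can compute $F(t)$ by following each point of $[-m,m]$ until it returns to itself or leaves this interval.

An infinite cycle visits $[-m,m]$ at most $2m+1$ times, and its steps from all other points are $+d$. This has two consequences.

**(a)** As $n\to\infty$, we have $t^n(x)-x\to+\infty$ uniformly in $x\notin F(t)$.

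**(b)** Each infinite cycle contains exactly one of $m+1,\dots,m+d$. Hence

$$\varphi(kd+j)=t^k(m+j)\qquad(k\in\mathbb Z,\ 1\le j\le d)$$

defines a computable bijection $\varphi:\mathbb Z\to\mathbb Z\setminus F(t)$ with $\varphi^{-1}t\varphi=\sigma^d$.

**Lemma 4.** *Every subgroup $\Lambda\le\mathcal H$ with $\pi(\Lambda)\ne0$ contains an element $t$ with $\pi(t)>0$ such that $F(t)$ is $\Lambda$-invariant and is fixed pointwise by $t$.*

*Proof.* Choose $t\in\Lambda$ with $\pi(t)>0$ and with $F=F(t)$ of least cardinality. Replacing $t$ by a positive power, we may assume that $t$ fixes $F$ pointwise.

Let $g\in\Lambda$ and $C=\max_x|g(x)-x|$. By (a), for large $n$ the element $h=gt^n$ satisfies

$$h(x)-x>C|F|\quad(x\notin F),\qquad h(x)-x\ge-C\quad(x\in F).$$

In particular $\pi(h)>0$. The displacements around a finite cycle sum to zero, so every finite cycle of $h$ lies in $F$. By minimality $F(h)=F$. Therefore $gF=hF=F$. ∎

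### Subgroups

Let $\Lambda=\langle g_1,\dots,g_r\rangle$. If $\pi(\Lambda)=0$, then $\Lambda$ is finite and we list its elements. Otherwise, enumerate $\Lambda$ until an element $t$ as in Lemma 4 appears; invariance of $F(t)$ can be checked on the generators. Put $F=F(t)$ and $d=\pi(t)$.

Let $\Lambda_0$ be the kernel of the computable homomorphism

$$\Lambda\to\mathrm{Sym}(F)\times\mathbb Z/d\mathbb Z,\qquad h\mapsto\bigl(h|_F,\ \pi(h)\bmod d\bigr).$$

Note that $t\in\Lambda_0$. The target is finite, so we can compute a set $U\ni1$ of coset representatives for $\Lambda_0$ in $\Lambda$. By Schreier's lemma, those products $v^{-1}g_iu$ with $u,v\in U$ that lie in $\Lambda_0$ generate it. Call them $h_1,\dots,h_\ell$.

We have $g\in\Lambda$ if and only if $u^{-1}g\in\Lambda_0$ for some $u\in U$. So it suffices to decide whether a given $g$ lies in $\Lambda_0$. We may assume that $g$ fixes $F$ pointwise and that $d\mid\pi(g)$, since otherwise the answer is no. The elements

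$$\bar g=g\,t^{-\pi(g)/d},\qquad \bar h_i=h_i\,t^{-\pi(h_i)/d}$$

are then finitely supported permutations of $\mathbb Z\setminus F$. Let $G$ be generated by all the conjugates $t^k\bar h_it^{-k}$. Then $\Lambda_0=G\langle t\rangle$, so $G=\Lambda_0\cap\ker\pi$. Hence $g\in\Lambda_0$ if and only if $\bar g\in G$.

Relabelling $\mathbb Z\setminus F$ by the bijection in (b) turns $t$ into $\sigma^d$. Proposition 3 now decides whether $\bar g\in G$.

### Submonoids

Let $M$ be the submonoid generated by $g_1,\dots,g_r$.

Suppose first that $\pi(g_i)<0<\pi(g_j)$ for some $i,j$. For each $h\in M$ there is then some $u\in M$, a product of nonnegative powers of $h$, $g_i$ and $g_j$, with $\pi(hu)=0$. The element $hu$ has finite order $n$, so $h^{-1}=u(hu)^{n-1}\in M$. Thus $M$ is the subgroup $\langle g_1,\dots,g_r\rangle$, which we have already handled.

Otherwise all nonzero values $\pi(g_i)$ have the same sign. The $g_i$ with $\pi(g_i)=0$ generate a finite group $E\subseteq M$. Then $g\in M$ if and only if

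$$g=f_0\,g_{i_1}f_1\cdots g_{i_k}f_k$$

for some $k\le|\pi(g)|$, some indices $i_1,\dots,i_k$ and some $f_0,\dots,f_k\in E$. This is a finite search, and Theorem A is proved. ∎

## 5. Houghton groups

The Houghton group $H_n$ consists of the permutations of $\{1,\dots,n\}\times\mathbb N$ that act as a translation far enough out on each of the $n$ rays. In particular $H_2\cong\mathcal H$. The translation lengths define a homomorphism $\tau=(\tau_1,\dots,\tau_n):H_n\to\mathbb Z^n$ with $\sum_i\tau_i=0$. Its kernel consists of the finitely supported permutations.

We need the fact that *every subgroup $\Lambda\le\mathcal H$ with $\pi(\Lambda)\ne0$ is finitely generated*. This is a case of a theorem of Cox, Kropholler and Martino [3], and it also follows from the above. Take $t$ from Lemma 4 and define the finite-index subgroup $\Lambda_0$ as in Section 4. After relabelling, $\Lambda_0\cap\ker\pi$ is periodic. By Lemma 2, $\Lambda_0$ is generated by $t$ and finitely many other elements.

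*Proof of Theorem B.* Let $\Lambda=\langle g_1,\dots,g_r\rangle\le H_n$ and $g\in H_n$. If $\tau(\Lambda)=0$, then $\Lambda$ is finite, so assume $\tau(\Lambda)\ne0$. Linear algebra over $\mathbb Z$ either shows that $\tau(g)\notin\tau(\Lambda)$, in which case $g\notin\Lambda$, or finds $h\in\Lambda$ with $\tau(h)=\tau(g)$. Replacing $g$ by $gh^{-1}$, we may assume $\tau(g)=0$.

Call ray $i$ *active* if $\tau_i(\Lambda)\ne0$. Find $t\in\Lambda$ with $\tau_i(t)\ne0$ on every active ray; the element $g_1^{k}g_2^{k^2}\cdots g_r^{k^r}$ works for all large $k$. Put $N=(\Lambda\cap\ker\tau)\langle t\rangle$. Then $N$ is normal in $\Lambda$, and $g\in\Lambda$ if and only if $g\in N$.

*Embedding $N$ in $\mathcal H$.* Let $Y$ be the union of the active rays and the supports of $g,g_1,\dots,g_r$. Far enough out, active ray $i$ splits into $|\tau_i(t)|$ arithmetic progressions. Along each of them $t$ moves one step outward or one step inward, according to the sign of $\tau_i(t)$. Since $\sum_i\tau_i(t)=0$, there are equally many progressions of each kind, say $d\ge1$. They cover all of $Y$ except a finite number $c$ of points.

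Label those points $1,\dots,c$. Label the outward progressions by the $d$ residue classes modulo $d$ in $[c+1,\infty)$, in increasing order. Label the inward ones by the residue classes in $(-\infty,0]$, in decreasing order. This is a computable bijection $Y\to\mathbb Z$ under which $t(x)=x+d$ for all but finitely many $x$. It therefore effectively identifies $g$ and the elements of $N$ with elements of $\mathcal H$. By the fact above, $N$ is finitely generated.

*Finding generators of $N$.* Let $X_0$ be the finite set consisting of $t$, the commutators $[g_i,g_j]$, and the products $g_1^{v_1}\cdots g_r^{v_r}$ for $v$ in a basis of the lattice $\{v\in\mathbb Z^r:\sum_iv_i\tau(g_i)=0\}$. The normal closure of $X_0$ in $\Lambda$ is $N$.

Let $X_{j+1}$ consist of $X_j$ and its conjugates by all $g_i^{\pm1}$. The groups $\langle X_j\rangle$ increase to $N$. Since $N$ is finitely generated, $X_{j+1}\subseteq\langle X_j\rangle$ for some $j$, and Theorem A lets us find such a $j$. For this $j$ the group $\langle X_j\rangle$ is normal in $\Lambda$, so it equals $N$. One more application of Theorem A decides whether $g\in N$. ∎
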